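\documentclass[a4paper, reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DDD}{\mathsf{D}}
\newcommand{\heart}{\mathsf{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Per}{\operatorname{Per}}
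\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\coh}{\mathsf{coh}}

\begin{document}
\title{A recollement approach to tilting under flops and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how tilting objects behave under birational modifications of smooth projective threefolds. Starting from a threefold with a tilting bundle, we perform an arbitrarily long sequence of flops and of blow-ups in points and smooth rational curves. We show that the resulting threefold has a tilting sheaf of projective dimension at most one, provided that no flopped curve is a curve in an exceptional divisor dominating a curve created by an earlier flop. The proviso is automatic if the curves blown up have positive anticanonical degree. We apply the result to modifications of projective space and to toric threefolds.
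\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The weighted projective lines of Geigle and Lenzing \cite{GL} owe their place in representation theory to the fact that they carry a tilting object (see Definition \ref{def:tilting}). Lerner and Oppermann \cite{LO} extended the construction to orders over other varieties. Using recollements, they assemble a tilting object on such an order from suitable tilting objects on its centre and on the intersections of its weighted divisors. This leads back to a basic question: which projective varieties have a tilting object?

In dimension two, Hille and Perling \cite{HP} constructed tilting bundles on all rational surfaces by following a sequence of blow-ups. In dimension three blow-ups do not suffice: already the factorisation of toric birational morphisms requires flops \cite{D,X}. A flop is a derived equivalence \cite{BO,Br}, so on its own it does no harm. But it turns a vector bundle into a complex, and further flops can make this complex longer. To glue along a subsequent blow-up, one needs the restriction of the tilting object to the centre to occupy at most two adjacent degrees. Our aim is to keep this under control through any number of alternations of flops and blow-ups.

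\begin{definition}\label{def:tower}
A \emph{tower} is a sequence of birational maps of smooth projective threefolds
\[X=Y_n\dashrightarrow Y_{n-1}\dashrightarrow\dots\dashrightarrow Y_0\]
in which each step $Y_i\dashrightarrow Y_{i-1}$ is a flop, the blow-up of a point, or the blow-up of a smooth rational curve. If the step is a flop, we call its exceptional curves on $Y_i$ \emph{created} and those on $Y_{i-1}$ \emph{destroyed}.

We can follow an irreducible curve $C\subset Y_i$ down the tower by taking images and strict transforms. We stop when we reach $Y_0$, when the curve is contracted by a blow-down, or when we reach a created curve. The curves met on the way, including $C$, are the \emph{descendants} of $C$. In the last of the three cases we say that $C$ \emph{comes from a flop}.

The tower is \emph{admissible} if, whenever a destroyed curve comes from a flop, none of its descendants is contained in the exceptional divisor of the blow-down applied to it.
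\end{definition}

Admissibility puts no restriction on the type of the flops, on flopping a curve several times, or on the position of the points blown up. It holds as soon as no curve that comes from a flop is blown up. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]
Let $X=Y_n\dashrightarrow\dots\dashrightarrow Y_0$ be an admissible tower and suppose that $Y_0$ has a tilting bundle. Then $X$ has a tilting sheaf which is locally of projective dimension at most one.
\end{theorem}

In particular, the conclusion holds for every sequence of flops, blow-ups of points, and blow-ups of smooth rational curves of positive anticanonical degree (Corollary \ref{cor:negative}).

The sheaves we obtain are usually not locally free. For instance, blow up two points of $\P^3$ and flop the line through them, creating a curve $C$. The equivalence of \cite{BO} sends the pull-back of $\O(m)$, for $m>0$, to a line bundle twist of $I_C^m$. If we now blow up a point of $C$, the pull-back of this sheaf has torsion along the new divisor. The theorem allows us to go on flopping curves in that divisor, blowing up points on the curves so created, and so on.

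Earlier work in this direction is mostly concerned with toric varieties. These have full exceptional collections \cite{Ka}, but need not have a tilting bundle made of line bundles \cite{HP1,E}, as King \cite{K} had conjectured. Toric Fano threefolds do have one \cite{U}, and so does the larger Cox category of any projective toric variety \cite{Cox}. Tilting bundles relative to a single contraction with one-dimensional fibres are studied in \cite{VdB,To}. We are not aware of an earlier result that carries tilting objects through repeated alternations of flops and blow-ups. Our result does fall short of showing that every smooth projective toric threefold has a tilting object. We have not been able to remove the admissibility hypothesis (see Remark \ref{rem:limit}), and we do not produce tilting \emph{bundles}.

The idea of the proof is to follow the skyscraper sheaves of $X$ down the tower, instead of following the tilting object up. The equivalences attached to the flops can be chosen so that the resulting complexes never have more than two cohomology sheaves. In Section \ref{sec:setup} we fix notation and recall the derived categories of blow-ups and flops. In Section \ref{sec:blowup} we glue along a single blow-up, using the gluing of silting objects from \cite{AI,LVY}. In Section \ref{sec:flop} we treat a single flop. The argument there is a variant of Toda's comparison of stability conditions on one-dimensional sheaves across a flop \cite{T}. In Section \ref{sec:general} we treat an arbitrary admissible tower, and Section \ref{sec:examples} contains examples.

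\section{Setup and Notation}\label{sec:setup}

We work over $\mathbb{C}$. For a smooth projective threefold $X$ we write $\DDD(X)=\DDD^{\rm b}(\coh X)$, and $S$ for its Serre functor. The cohomology sheaves of a complex $s$ are denoted by $\HH^i(s)$. Functors are derived, except that $R^if_*$ denotes the individual direct images. For classes of objects $\mathcal U$ and $\mathcal V$, we write $\mathcal U*\mathcal V$ for the class of middle terms of triangles $U\to M\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$.

\begin{definition}\label{def:tilting}
An object $T$ of a triangulated category $\B$ is \emph{silting} if $\thick T=\B$ and $\Hom(T,T[i])=0$ for all $i>0$. It is \emph{tilting} if this vanishing holds for all $i\neq0$.

We say that $T$ is \emph{two-term on} an object $s$ if $\Hom(T,s[i])=0$ for $i\notin\{0,1\}$.
\end{definition}

A silting object of $\DDD(X)$ which is a sheaf is automatically tilting. This is how we will obtain the vanishing in negative degrees.

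Let $\pi\colon X\to Y$ be the blow-up of a point or of a smooth rational curve, with exceptional divisor $E$. By Orlov's theorem \cite{O} there is a semiorthogonal decomposition
\begin{equation}\label{eq:orlov}
\DDD(X)=\langle F_2,F_1,\pi^*\DDD(Y)\rangle,
\end{equation}
with no morphisms from right to left, in which $F_2$ and $F_1$ are exceptional objects given by line bundles on $E$. For a point they are $\O_E(-2)$ and $\O_E(-1)$. For a curve they are the pull-backs of $\O_{\P^1}$ and $\O_{\P^1}(1)$, twisted by $\O_E(E)$. In both cases $\RHom(F_2,F_1)$ is concentrated in degrees $0$ and $1$.

By a \emph{flop} we mean a birational map $X_+\dashrightarrow X_-$ of smooth projective threefolds which is not an isomorphism, and which is given by small crepant contractions $f_\pm\colon X_\pm\to Z$ of relative Picard number one onto a normal projective variety. Let $\C_\pm$ be the category of coherent sheaves $C$ on $X_\pm$ with $f_{\pm*}C=0$.

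For $p\in\{-1,0\}$, the category ${}^p\Per(X_\pm)$ consists of those $s\in \DDD(X_\pm)$ with $\HH^i(s)=0$ for $i\ne-1,0$ such that
\begin{itemize}
\item $R^0f_{\pm*}\HH^{-1}(s)=0$ and $R^1f_{\pm*}\HH^0(s)=0$;
\item $\Hom(\C_\pm,\HH^{-1}(s))=0$ if $p=0$, and $\Hom(\HH^0(s),\C_\pm)=0$ if $p=-1$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1 and Section 4]{Br}, see also \cite{VdB}}]\label{thm:bridgeland}
There is an equivalence $\Theta\colon \DDD(X_+)\to\DDD(X_-)$ with $f_{-*}\Theta\simeq f_{+*}$ which takes ${}^0\Per(X_+)$ onto ${}^{-1}\Per(X_-)$.
\end{theorem}

The two sides of a flop play symmetric roles, so either one may be taken as $X_+$. The isomorphism $f_{-*}\Theta\simeq f_{+*}$ shows that $\Theta$ commutes with $\RGamma$, and that $\Theta s$ agrees with $s$ away from the exceptional loci. In particular $\Theta$ takes the skyscraper sheaf of a point outside $\Exc(f_+)$ to that of the corresponding point, since its image is indecomposable. It also restricts to an equivalence between the objects of the two perverse hearts with vanishing direct image. That is,
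\begin{equation}\label{eq:shift}
\Theta(\C_+)=\C_-[1].
\end{equation}

Finally, if $\dim\Supp s\le1$, the hypercohomology spectral sequence reduces to exact sequences
\begin{equation}\label{eq:hyper}
0\to H^1(X,\HH^{j-1}(s))\to H^j(X,s)\to H^0(X,\HH^j(s))\to0 .
\end{equation}

\begin{definition}
An object $s\in\DDD(X)$ is \emph{natural} if $\dim\Supp s\le 1$, if $\HH^i(s)=0$ for $i\neq-1,0$, and if $H^j(X,s)=0$ for $j\ne0$.
\end{definition}

By \eqref{eq:hyper}, given the first two conditions, the third says that $H^0(X,\HH^{-1}(s))=0$ and $H^1(X,\HH^0(s))=0$. Skyscraper sheaves are natural.

\begin{lemma}\label{lem:base}
A globally generated vector bundle is two-term on every natural object.
\end{lemma}

\begin{proof}
Let $V$ be the bundle and $s$ the object. As $\dim\Supp s\le1$, the complex $\RHom(V,s)$ has cohomology only in degrees $-1,0,1$. In degree $-1$ we get $\Hom(V,\HH^{-1}(s))$, which vanishes because $\HH^{-1}(s)$ has no sections.
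\end{proof}

\section{Gluing along a blow-up}\label{sec:blowup}

We begin with the gluing of silting objects along a recollement. The construction is standard \cite{AI,LVY}. We include it because we need both triangles in the statement.

\begin{lemma}\label{lem:glue}
Let $\B\subseteq\DDD(X)$ be an admissible subcategory with a silting object $T$, and let $F$ be an exceptional object with $\RHom(\B,F)=0$. Let
\[F'\to F\to B\to F'[1]\]
be the triangle with $B\in\B$ and $\RHom(F',\B)=0$. Denote by $\mathcal U$ and $\mathcal V$ the extension closures of the categories $\add T[m]$ with $m\ge0$ and with $m\le0$ respectively. Then there are triangles
\[U\to T'\to F\to U[1]\qquad\text{and}\qquad F'\to T'\to V\to F'[1]\]
with $U\in\mathcal U$ and $V\in\mathcal V$, such that $T\oplus T'$ is silting in $\langle F,\B\rangle$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.23]{AI}, the object $B$ lies in $\add T[-l]*\dots*\add T[l]$ for some $l$. Hence there is a triangle $V\to B\to U[1]\to V[1]$ with $V\in\mathcal V$ and $U\in\mathcal U$. Let $T'$ be the cocone of the composite $F\to B\to U[1]$. This gives the first triangle, and the octahedral axiom gives the second.

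Let $i>0$. By the first triangle,
\[\Hom(T,T'[i])=\Hom(T,U[i])=0\quad\text{and}\quad\Hom(T',F[i])=\Hom(F,F[i])=0.\]
By the second, $\Hom(T',M[i])=\Hom(V,M[i])=0$ for all $M\in\mathcal U$. Taking $M=T$ gives $\Hom(T',T[i])=0$. Taking $M=U$ and using the first triangle again gives $\Hom(T',T'[i])=0$. Clearly $T\oplus T'$ generates $\langle F,\B\rangle$.
\end{proof}

\begin{proposition}\label{prop:blowup}
Let $\pi\colon X\to Y$ be the blow-up of a point or of a smooth rational curve, and let $T$ be silting in $\DDD(Y)$. Then there is a silting object $\widetilde T$ in $\DDD(X)$ with the following properties.
\begin{enumerate}
\item If $s\in\DDD(X)$ is natural and $T$ is two-term on $\pi_*s$, then $\widetilde T$ is two-term on $s$.
\item If $x\notin E$ and $\RHom(T,\O_{\pi(x)})$ is concentrated in degree $0$, then so is $\RHom(\widetilde T,\O_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
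The object $\pi^*T$ is silting in $\B_1=\pi^*\DDD(Y)$, and has both properties by adjunction. Using \eqref{eq:orlov}, we apply Lemma \ref{lem:glue} twice: first to $\B_1$ and $F_1[1]$, then to $\B_2=\langle F_1,\B_1\rangle$ and $F_2[1]$. We must check that each new summand $T'$ inherits the two properties from the silting object already constructed.

Let $F'_a\to F_a$ be the morphism of Lemma \ref{lem:glue} for the pair $(\B_a,F_a)$, and put $N_a=SF_a'$. We first identify $N_a$. By Serre duality it lies in $\B_a^\perp$, and for $M\in\B_a^\perp$ we have
\[\RHom(M,N_a)\simeq\RHom(F'_a,M)^*\simeq\RHom(F_a,M)^*.\]
For $a=2$ we have $\B_2^\perp=\langle F_2\rangle$, so $N_2\simeq F_2$.

For $a=1$ we get $\RHom(F_2,N_1)=0$ and $\RHom(F_1,N_1)=\mathbb C$. The right orthogonal of $F_2$ in $\B_1^\perp=\langle F_2,F_1\rangle$ is generated by the exceptional object
\[L=\operatorname{cone}\big(\RHom(F_2,F_1)\otimes F_2\to F_1\big),\]
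and $\RHom(F_1,L)=\mathbb C$. Thus $N_1\simeq L$. In both cases $N_a$ lies in the extension closure of $F_1$, $F_2$ and $F_2[1]$.

Now let $s$ be as in (1). The sheaf $F_a$ sits in degree $0$ and $s$ has no cohomology below degree $-1$. Therefore $\Hom(F_a[1],s[i])=0$ for $i<0$. The first triangle of Lemma \ref{lem:glue} then gives $\Hom(T',s[i])=0$ for $i<0$.

For $i>1$, Serre duality gives
\[\Hom(F'_a[1],s[i])\simeq\Hom(s,N_a[1-i])^*,\]
and $N_a[1-i]$ is an iterated extension of objects $F_b[j]$ with $j\le0$. We have $\Hom(s,F_b[j])=0$ for $j<0$ for degree reasons. Also $\Hom(s,F_b)=\Hom(\HH^0(s),F_b)=0$, because $F_b$ is pure of dimension two. The second triangle of Lemma \ref{lem:glue} now gives $\Hom(T',s[i])=0$ for $i>1$. This proves (1).

For (2), note that $F_a$ and $F_a'=S^{-1}N_a$ are supported on $E$. Hence they have no morphisms to any shift of $\O_x$. The first triangle gives $\Hom(T',\O_x[i])=0$ for $i<0$, and the second gives the same for $i>0$.
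\end{proof}

\begin{lemma}\label{lem:natural}
With $\pi$ as above, if $s$ is natural then so is $\pi_*s$.
\end{lemma}

\begin{proof}
We only need to show that $R^1\pi_*G=0$ for $G=\HH^0(s)$. This sheaf has finite length, and the Leray spectral sequence gives an exact sequence
\[H^1(X,G)\to H^0(Y,R^1\pi_*G)\to H^2(Y,R^0\pi_*G).\]
The outer terms vanish, so we are done.
\end{proof}

\section{Natural objects and flops}\label{sec:flop}

A flop does not preserve natural objects in general. The difficulty comes from sheaves such as $\O_C(-1)$ on an exceptional curve. They have no cohomology, so they may occur in either cohomology sheaf of a natural object, and \eqref{eq:shift} moves them by one degree. In this section we show how an ordering of the Grothendieck group decides in which degree they should be allowed.

Let $W\subset X$ be a finite union of curves. Call an object \emph{acyclic} if $\RGamma$ vanishes on it. We denote by $\DDD_W$ the category of acyclic objects of $\DDD(X)$ supported on $W$, and by $\A_W$ the category of sheaves in $\DDD_W$.

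The image of a morphism in $\A_W$ has no $H^0$, being a subsheaf, and no $H^1$, being a quotient. Hence $\A_W$ is abelian. It has finite length, since its nonzero objects are pure of dimension one. By \eqref{eq:hyper} it is the heart of a bounded t-structure on $\DDD_W$.

Let $N(X)$ be the quotient of $K_0(X)$ by the kernel of the Euler form. This group is torsion-free, so it admits total orders compatible with addition. We fix one, and call an object \emph{positive} or \emph{negative} according to the sign of its class. For $A\in\A_W$ with fundamental cycle $[A]$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(M,A)=-c_1(M)\cdot[A]\qquad\text{for all }M\in\DDD(X).
\end{equation}
In particular every nonzero object of $\A_W$ is either positive or negative. We set
\begin{align*}
\A^+_W&=\{A\in\A_W\mid\text{all nonzero quotients of $A$ in $\A_W$ are positive}\},\\
\A^-_W&=\{A\in\A_W\mid\text{all nonzero subobjects of $A$ in $\A_W$ are negative}\}.
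\end{align*}
The class $\A_W^+$ is closed under quotients and extensions, and a minimal positive subobject of any object belongs to it. Hence $(\A^+_W,\A_W^-)$ is a torsion pair. By \cite{HRS},
\[\heart_W=\A^-_W[1]*\A^+_W\]
is the heart of a bounded t-structure on $\DDD_W$.

\begin{definition}
A natural object $s$ is \emph{$W$-balanced} if $\Hom(\A_W^+[1],s)=0$ and $\Hom(s,\A_W^-)=0$.
\end{definition}

Skyscraper sheaves are $W$-balanced, and a $W$-balanced object is $W'$-balanced for every $W'\subseteq W$. Since a natural object lives in degrees $-1$ and $0$, it is $W$-balanced if and only if
\begin{equation}\label{eq:balanced}
\Hom(\heart_W[m],s)=0=\Hom(s,\heart_W[-m])\qquad\text{for all }m\ge1.
\end{equation}

We now consider a flop $X_+\dashrightarrow X_-$. The objects of $\C_\pm$ are precisely the acyclic sheaves supported on $\Exc(f_\pm)$. The curves contracted by $f_\pm$ are numerically positive multiples of one another. So, by \eqref{eq:RR}, all nonzero objects of $\C_\pm$ have the same sign.

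\begin{lemma}\label{lem:heart}
Let $\Theta$ be as in Theorem \ref{thm:bridgeland}. Suppose that $\Theta\colon N(X_+)\to N(X_-)$ preserves the chosen orders and that the nonzero objects of $\C_-$ are negative. Let $W_\pm\subset X_\pm$ be finite unions of curves which contain $\Exc(f_\pm)$ and have the same image in $Z$. Then $\Theta(\heart_{W_+})=\heart_{W_-}$.
\end{lemma}

\begin{proof}
The functor $\Theta$ restricts to an equivalence $\DDD_{W_+}\to\DDD_{W_-}$. As in Lemma \ref{lem:natural}, $R^1f_{\pm*}$ vanishes on $\A_{W_\pm}$. It follows that ${}^0\Per(X_+)\cap\DDD_{W_+}=\A_{W_+}$, and that the abelian category $\B=\Theta(\A_{W_+})={}^{-1}\Per(X_-)\cap\DDD_{W_-}$ consists of the objects $Q\in\DDD_{W_-}$ in degrees $-1,0$ with
\[\HH^{-1}(Q)\in\C_-\quad\text{and}\quad\Hom(\HH^0(Q),\C_-)=0.\]
Put $\B^\pm=\Theta(\A^\pm_{W_+})$. As $\Theta$ preserves the order, these classes are described by the signs of quotients and subobjects in $\B$. Two hearts of bounded t-structures coincide if one contains the other. So it suffices to show that $\A^+_{W_-}$ and $\A^-_{W_-}[1]$ lie in $\Theta(\heart_{W_+})=\B^-[1]*\B^+$.

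Let $A\in\A^+_{W_-}$. It has no nonzero quotient in $\C_-$, so $A\in\B$. If $Q$ is a nonzero quotient of $A$ in $\B$, then $\HH^0(Q)$ is a quotient of $A$ in $\A_{W_-}$, and hence is positive or zero. On the other hand $\HH^{-1}(Q)\in\C_-$ is negative or zero. Thus $Q$ is positive, and $A\in\B^+$.

Let $A\in\A^-_{W_-}$. Since $\C_-$ is a Serre subcategory of $\A_{W_-}$, there is an exact sequence
\[0\to A'\to A\to C\to0\]
with $C\in\C_-$ and $\Hom(A',\C_-)=0$. Then $A'$ and $C[1]$ lie in $\B$.

If $K$ is a nonzero subobject of $A'$ in $\B$ with quotient $Q$, then $K$ is a sheaf and there is an exact sequence $0\to\HH^{-1}(Q)\to K\to A'$. Both $\HH^{-1}(Q)$ and the image of $K$ in $A'$ are negative or zero. Thus $K$ is negative, and $A'\in\B^-$.

Every quotient of $C[1]$ in $\B$ has vanishing $\HH^0$ and so lies in $\C_-[1]$. If nonzero it is positive. Thus $C[1]\in\B^+$, and $A[1]\in\B^-[1]*\B^+$.
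\end{proof}

\begin{proposition}\label{prop:flop}
Let $X\xrightarrow{f}Z\xleftarrow{g}Y$ be a flop and fix an order on $N(Y)$. Then there are an order on $N(X)$ and an equivalence $\Psi\colon\DDD(X)\to\DDD(Y)$ with $g_*\Psi\simeq f_*$ having the following property. If $W\supseteq\Exc(f)$ is a finite union of curves and $s$ is natural and $W$-balanced, then $\Psi s$ is natural and $W'$-balanced, where $W'=g^{-1}f(W)$.
\end{proposition}

\begin{proof}
If the acyclic sheaves on $\Exc(g)$ are negative, put $X_+=X$, $X_-=Y$ and $\Psi=\Theta$. Otherwise put $X_+=Y$, $X_-=X$ and $\Psi=\Theta^{-1}$. Order $N(X)$ by transport along $\Psi$. In either case the nonzero objects of $\C_-$ are negative; in the second case this follows from \eqref{eq:shift}. Lemma \ref{lem:heart} gives $\Psi(\heart_W)=\heart_{W'}$, so $\Psi s$ satisfies \eqref{eq:balanced} for $W'$. Moreover $\dim\Supp\Psi s\le1$, and $\RGamma(\Psi s)=\RGamma(s)$ is concentrated in degree $0$.

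It remains to show that $\HH^j(\Psi s)=0$ for $j\ne-1,0$. Such a sheaf is supported on $\Exc(g)$ and is acyclic by \eqref{eq:hyper}. Hence it lies in
\[\A_{W'}\subseteq\heart_{W'}*\heart_{W'}[-1].\]
If the top nonzero cohomology sheaf $A$ of $\Psi s$ is in degree $j\ge1$, there is a nonzero morphism $\Psi s\to A[-j]$. If the bottom one is in degree $j\le-2$, there is a nonzero morphism $A[-j]\to\Psi s$. Both contradict \eqref{eq:balanced}.
\end{proof}

We also need to know when a blow-down preserves balanced objects. Let $\pi\colon X\to Y$ be as in Section \ref{sec:blowup}. Given an order on $N(Y)$, we order $N(X)$ lexicographically: first by the image under $\pi_*$, and then by any order on the kernel of $\pi_*$.

\begin{lemma}\label{lem:down}
Let $\widetilde W\subset X$ and $W\subset Y$ be finite unions of curves, and let $s$ be natural and $\widetilde W$-balanced. Suppose that every irreducible curve in $W\cap\Supp\pi_*s$ is disjoint from the centre of $\pi$ and has its preimage in $\widetilde W$. Then $\pi_*s$ is natural and $W$-balanced.
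\end{lemma}

\begin{proof}
The object $\pi_*s$ is natural by Lemma \ref{lem:natural}. Suppose there is a nonzero morphism $A\to\HH^{-1}(\pi_*s)$ with $A\in\A_W^+$, and let $A'$ be its image. Then $A'$ is acyclic, since $\HH^{-1}(\pi_*s)$ has no sections, and so $A'\in\A_W^+$. Its support is a union of curves in $W\cap\Supp\pi_*s$, so $\pi$ is an isomorphism over a neighbourhood of it. By the choice of orders, $\pi^*A'\in\A^+_{\widetilde W}$. But
\[\Hom(\pi^*A'[1],s)=\Hom(A'[1],\pi_*s)\ne0,\]
which is a contradiction.

Similarly, the image $A'$ of a nonzero morphism $\HH^0(\pi_*s)\to A$ with $A\in\A_W^-$ is acyclic, since $H^1(Y,\HH^0(\pi_*s))=0$. Then $\pi^!A'=\pi^*A'$ lies in $\A^-_{\widetilde W}$ and receives a nonzero morphism from $s$. This is again a contradiction.
\end{proof}

\section{Tilting in the general case}\label{sec:general}

We now fix a tower $X=Y_n\dashrightarrow\dots\dashrightarrow Y_0$. We say that a curve comes from a flop \emph{cleanly} if it comes from a flop and each of its descendants is disjoint from the exceptional divisor of the blow-down, if any, applied to it.

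\begin{lemma}\label{lem:clean}
Suppose that $C\subset Y_i$ comes from a flop, and that none of its descendants is contained in the exceptional divisor of the blow-down applied to it. Then $K_{Y_i}\cdot C\ge0$, and equality holds only if $C$ comes from a flop cleanly. In particular, in an admissible tower, a destroyed curve which comes from a flop does so cleanly.
\end{lemma}

\begin{proof}
The last descendant is a created curve, so has canonical degree $0$. Passing to the strict transform under a flop does not change the canonical degree. Passing to the strict transform $\widetilde C$ under a blow-up increases it by a positive multiple of $E\cdot\widetilde C\ge0$. This proves the first claim. The second follows since destroyed curves have canonical degree $0$.
\end{proof}

Let $W_i\subset Y_i$ be the union of the finitely many curves which come from a flop cleanly. Choose any order on $N(Y_0)$. Going up the tower, define orders on the groups $N(Y_i)$ and functors $\Psi_i\colon\DDD(Y_i)\to\DDD(Y_{i-1})$ as follows. For a flop we use Proposition \ref{prop:flop}. For a blow-up $\pi$ we take $\Psi_i=\pi_*$ and the order chosen before Lemma \ref{lem:down}. For a point $x\in X$ we put
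\[s_n(x)=\O_x\qquad\text{and}\qquad s_{i-1}(x)=\Psi_is_i(x).\]

\begin{proposition}\label{prop:tests}
If the tower is admissible, then $s_i(x)$ is natural and $W_i$-balanced for all $i$ and all $x\in X$.
\end{proposition}

\begin{proof}
We use descending induction on $i$, and prove at the same time that every irreducible curve in $\Supp s_i(x)$ is a descendant of a destroyed curve. For $i=n$ all this is clear. Assume it for $i$, and write $s=s_i(x)$.

Suppose that the step is a flop $Y_i\xrightarrow{f}Z\xleftarrow{g}Y_{i-1}$. Then $\Exc(f)\subseteq W_i$. A curve in $W_{i-1}$ is either destroyed or has its strict transform in $W_i$, so $W_{i-1}\subseteq g^{-1}f(W_i)$. By Proposition \ref{prop:flop}, the object $\Psi_is$ is natural and $W_{i-1}$-balanced. A curve in its support is either destroyed by this flop or is the strict transform of a curve in $\Supp s$. This proves the claim about supports.

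Suppose that the step is a blow-up $\pi$ with exceptional divisor $E$. Every curve $C'$ in $\Supp\pi_*s$ is the image of a curve $C$ in $\Supp s$, and $C$ is a descendant of a destroyed curve $D$. This proves the claim about supports. If moreover $C'\subseteq W_{i-1}$, then $D$ comes from a flop, and by Lemma \ref{lem:clean} it does so cleanly. Hence $C\cap E=\emptyset$ and $C\subseteq W_i$. Thus $C'$ is disjoint from the centre and its preimage is $C$. Lemma \ref{lem:down} now completes the induction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X=Y_n\dashrightarrow\dots\dashrightarrow Y_0$ be an admissible tower and suppose that $Y_0$ has a tilting bundle. Then $X$ has a tilting sheaf $T$ which is locally of projective dimension at most one. In particular $\DDD(X)\simeq\DDD^{\rm b}(\operatorname{\mathsf{mod}}\End_X(T))$.
\end{theorem}

\begin{proof}
We construct silting objects $T_i\in\DDD(Y_i)$ such that
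\begin{itemize}
\item $T_i$ is two-term on $s_i(x)$ for all $x\in X$;
\item $\RHom(T_i,\O_y)$ is concentrated in degree $0$ for all $y$ in a dense open subset of $Y_i$.
\end{itemize}
For $T_0$ we take the given tilting bundle, twisted by a line bundle so that it is globally generated. The first property holds by Proposition \ref{prop:tests} and Lemma \ref{lem:base}, and the second is clear.

Suppose that $T_{i-1}$ has been constructed. If the next step is a flop, put $T_i=\Psi_i^{-1}T_{i-1}$. If it is a blow-up, let $T_i$ be the object $\widetilde T_{i-1}$ of Proposition \ref{prop:blowup}. The first property is preserved because the objects $s_i(x)$ are natural, by Proposition \ref{prop:tests}. The second is preserved as well.

Put $T=T_n$. Then $\Hom(T,\O_x[j])=0$ for all $x\in X$ and all $j\ne0,1$. So $T$ is locally quasi-isomorphic to a complex of free modules in degrees $-1$ and $0$. By the second property $\HH^{-1}(T)$ vanishes on a dense open set. Being locally a subsheaf of a free module, it is zero. Thus $T$ is a sheaf of projective dimension at most one, and since it is silting it is tilting.
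\end{proof}

\begin{remark}\label{rem:limit}
Admissibility is used only to apply Lemma \ref{lem:down}. Without it, two different curves in the support of $s_i(x)$ may be mapped by a blow-down onto the same curve $C$, which comes from a flop. We then see nothing to prevent $\O_C(-1)$ from being a direct summand of both cohomology sheaves of the direct image. Neither choice of equivalence in Proposition \ref{prop:flop} could keep such an object in degrees $-1$ and $0$. We do not know whether the theorem holds for all towers.
\end{remark}

\section{Examples}\label{sec:examples}

As $Y_0$ one may take, for instance, $\P^3$, a smooth quadric, or any smooth toric Fano threefold \cite{U}.

\subsection{Curves of positive anticanonical degree}
In the following situation admissibility does not have to be checked.

\begin{corollary}\label{cor:negative}
Suppose that $X$ is obtained from a smooth projective threefold with a tilting bundle by a finite sequence of flops, blow-ups of points, and blow-ups of smooth rational curves $C$ with $-K\cdot C>0$. Then $X$ has a tilting sheaf.
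\end{corollary}

\begin{proof}
If a descendant of a curve coming from a flop lies in an exceptional divisor, then its image is the centre of that blow-up, and this centre comes from a flop. So it suffices to show that no centre comes from a flop. Otherwise let $C$ be the lowest one that does. By the same observation, no descendant of $C$ lies in an exceptional divisor. Lemma \ref{lem:clean} then gives $K\cdot C\ge0$, contrary to assumption.
\end{proof}

\subsection{Modifications of $\P^3$}
Blow up any finite set of points of $\P^3$ and perform any sequence of flops. For example, one may flop the lines joining pairs of points, as in the factorisation of the standard Cremona transformation. Then blow up further points, possibly infinitely near and possibly on the created curves, flop again, and repeat as often as desired. By Corollary \ref{cor:negative}, every threefold obtained in this way has a tilting sheaf. At any stage one may also blow up a smooth free rational curve, since such a curve has anticanonical degree at least $2$.

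\subsection{Toric threefolds}
For smooth toric threefolds a blow-up is a star subdivision of the fan. A flop replaces a two-dimensional cone $\langle v_1,v_2\rangle$ by $\langle v_3,v_4\rangle$, where $v_3$ and $v_4$ span the two adjacent maximal cones together with $v_1,v_2$, and $v_1+v_2=v_3+v_4$. It may do so for several numerically proportional curves at once.

\begin{corollary}
Let $X=Y_n\dashrightarrow\dots\dashrightarrow Y_0$ be a tower of toric threefolds and toric maps, where $Y_0$ has a tilting bundle. Suppose that no two-dimensional cone removed by a flop is properly contained in a two-dimensional cone created by an earlier flop. Then $X$ has a tilting sheaf.
\end{corollary}

\begin{proof}
Follow an invariant curve down the tower. Its cone changes only when the curve lies in an exceptional divisor and is mapped onto the centre, and then the cone becomes strictly larger. Hence the tower is admissible, and Theorem \ref{thm:main} applies.
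\end{proof}

\begin{example}
Start from the fan of $\P^3$, with rays $e_1,e_2,e_3$ and $-e_1-e_2-e_3$. Blowing up two invariant points adds the rays $u=e_1+e_2+e_3$ and $u'=-e_3$. As $u+u'=e_1+e_2$, we can flop $\langle e_1,e_2\rangle$ to $\langle u,u'\rangle$.

Next blow up a point on the created curve by adding $v=u+u'+e_1$. Now $e_3+v=u+e_1$, so we can flop $\langle u,e_1\rangle$ to $\langle e_3,v\rangle$. The corollary applies to this threefold and to all of its iterated toric blow-ups. It continues to apply after any further flops and blow-ups, as long as no proper subcone of a created cone is flopped.
\end{example}

\end{document}
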